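\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{consA}{Construction A}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\per}{\on{per}}
\newcommand{\add}{\on{add}}
\newcommand{\fib}{\on{fib}}
\newcommand{\Stab}{\on{Stab}}
\newcommand{\Stap}{\Stab^\circ}
\newcommand{\RR}{\mathbb R}
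\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Cl}{\mathsf C}
\newcommand{\Lift}{\mathsf L}
\newcommand{\M}{\mathfrak M}
\newcommand{\tw}{\mathrm T}

\title[Stability spaces of quivers with potential]
{Stability spaces of quivers with potential:\\ A Salvetti-type theorem and dual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Q,W)$ be any Jacobi-finite quiver with potential. Let $\M$ be its principal stability space modulo the autoequivalences that are trivial on the cluster category. This generalizes the moduli space of framed quadratic differentials on a marked surface.

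We describe the homotopy type of $\M$ in terms of modules over the Jacobian algebra. The space is built from an explicit contractible domain by attaching one piece for each member of a family of subcategories. We deduce a positive presentation of $\pi_1\M$, generation of the deck group by twist functors, and a finite categorical wall-crossing formula. For acyclic quivers and for $\tau$-tilting finite Jacobian algebras, every piece is a cell.
\end{abstract}

\maketitle
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Motivations}\

\paragraph{\textbf{Fundamental groups beyond surfaces}}\

Bridgeland--Smith \cite{BS} identified spaces of stability conditions for marked surfaces with moduli spaces of quadratic differentials. King--Qiu \cite{KQ} related the fundamental group of the framed moduli space to a cluster braid group, and Qiu--Zhou \cite{QZ} treated bordered surfaces with vortices. Their arguments depend on the surface twice. A generic differential determines a triangulation, and the group is recognized through its action on arcs.

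The category and its stability space exist for every quiver with potential. In general there are no arcs, and the phases of stable objects may be dense. Then no rotation of the stability condition has a finite heart, so the exchange graph cannot be expected to serve as a skeleton.

\paragraph{\textbf{Homotopy types}}\

For Dynkin quivers the stability space is contractible \cite{QW}. Chen--Huang--Qiu--Yu \cite{CHQY} recently disproved the general contractibility conjecture using strata of differentials in genus one. So the fundamental group does not tell the whole story, and one needs a model for the space itself, as the Salvetti complex \cite{Sa} is for a hyperplane complement. We give such a model for all Jacobi-finite quivers with potential.

\subsection{The moduli space and its exit categories}\label{sec:objects}\

Let $Q$ have $n$ vertices. Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,W)$, and assume that $J=H^0\Gamma$ is finite-dimensional. Put $\A=\on{mod}J$ and $\D=\D_{fd}(\Gamma)$, and let $\pi\colon\per\Gamma\to\Cl=\per\Gamma/\D$ be the projection to the cluster category. Let $\Stap$ be the component of $\Stab\D$ containing the stability conditions with heart $\A$.

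\begin{consA}
Let $\on{Aut}^\pi$ be the group of dg autoequivalences $\Phi$ of $\per\Gamma$ with $\pi\Phi\cong\pi$. Let $G$ be the group of homeomorphisms of $\Stap$ induced by those $\Phi\in\on{Aut}^\pi$ that preserve it. Define
\[
  \M=\Stap/G .
\]
\end{consA}

Passing to $\Cl$ corresponds, for a surface, to forgetting the decorations. So $\M$ plays the role of the framed moduli space of \cite{KQ,QZ}. It is unchanged by mutation of $(Q,W)$.

We now define the data that describe $\M$. They involve only $J$-modules. Write a central charge as $Z=u+\mathbf i\theta$ with $u,\theta\in\Hom(K_0\A,\RR)=\RR^n$. A nonzero module $M$ is \emph{slope-semistable} for $\theta$ if no nonzero submodule has a larger value of $\theta/\dim$. Those of slope zero, together with $0$, form King's wide subcategory $\W_\theta$ \cite{Ki}. Set
\begin{align*}
 \U&=\Big\{Z \;\Big|\; \text{the closure of }\big\{Z(M)/\dim M\mid M\text{ slope-semistable for }\theta\big\}\text{ misses }\RR_{\le0}\Big\},\\
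 \U^+&=\{Z\mid e^{-\mathbf i\varepsilon}Z\in\U\text{ for all sufficiently small }\varepsilon>0\}.
\end{align*}
For $Z\in\U^+$, its \emph{exit category} is
\begin{equation}\label{eq:exit}
 \E(Z)=\{M\in\W_\theta\mid u(M')<0\text{ for all nonzero quotients $M'$ of $M$ in }\W_\theta\}.
\end{equation}
It is a torsion class of $\W_\theta$. For any subcategory $\E$ that is a torsion class of some $\W_\theta$, let $\Lambda_\E\subset K_0\A\otimes\RR$ be its span and $\on{rk}\E=\dim\Lambda_\E$. We attach two cones to $\E$:
\[
 \Theta_\E=\{\on{Im}Z\mid Z\in\U^+,\ \E(Z)=\E\}\ \subset\ \Sigma_\E=\{\theta\mid \E\text{ is a torsion class of }\W_\theta\}.
\]
We call $\E$ \emph{left finite} if the smallest torsion class of $\A$ containing it is functorially finite.

\subsection{Context and results}\

Section~\ref{sec:pre} collects preliminaries, including a version of Amiot's fundamental domain relative to an arbitrary heart. In Section~\ref{sec:domain} we compute a fundamental domain for $G$.

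\begin{thmB}[Theorem~\ref{thm:domain} and Corollary~\ref{cor:proper}]
The set $\U\subset\CC^n$ is open and contractible. The group $G$ acts freely and properly on $\Stap$. There is a subset meeting every orbit exactly once, which the central charge maps bijectively onto $\U^+$.
\end{thmB}

Section~\ref{sec:strata} contains the main result.

\begin{thmC}[Theorem~\ref{thm:main}]
There are open subsets $\M_0\subset\M_1\subset\dots\subset\M_n=\M$ such that $\M_0\cong\U$ is contractible and
\[
  \M_k\ \simeq\ \M_{k-1}\ \cup\ \coprod_{\on{rk}\E=k}\Theta_\E\times D^k ,
\]
glued along $\Theta_\E\times S^{k-1}$. Each $\Theta_\E$ is open in $\Lambda_\E^\perp\cong\RR^{n-k}$. If $\E$ is left finite, then $\Theta_\E=\Sigma_\E$ is nonempty and convex, so its piece is a $k$-cell.

In particular, $\M$ and $\Stap$ have the homotopy type of CW complexes of dimension at most $n$.
\end{thmC}

In Section~\ref{sec:braid} we attach a twist $\tw_\E\in G$ to each exit category. It is the usual spherical twist when $\E=\add X$ for a spherical object $X$.

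\begin{thmD}[Theorems~\ref{thm:pi1} and \ref{thm:WC}]\
\begin{enumerate}
\item The group $\pi_1\M$ has one generator for each component of each $\Theta_\E$ of rank one. It has one relation, equating two positive words, for each component of each $\Theta_\E$ of rank two.
\item The twists $\tw_\E$ of rank one generate $G$.
\item For a stability condition with heart $\A$, the ordered product of the twists along the Harder--Narasimhan factors of the module $J$ does not depend on the stability condition.
\end{enumerate}
\end{thmD}

We call $\pi_1\M$ the \emph{dual braid group} of $(Q,W)$. Section~\ref{sec:app} treats two classes where all pieces are cells.

\begin{corE}[Corollaries~\ref{cor:cells} and \ref{cor:finite}]
Suppose that $Q$ is acyclic or that $J$ is $\tau$-tilting finite. Then $\M$ is homotopy equivalent to a CW complex with one $k$-cell for each left finite $\E$ of rank $k$. In the $\tau$-tilting finite case this complex is a finite $K(G,1)$.
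\end{corE}

\subsection{Comparison with other works}\

\paragraph{\textbf{Dual braid groups}}\

The generators in Theorem~D are indexed by bricks of arbitrary dimension vector, not by vertices. So they follow the pattern of the dual presentations of Bessis \cite{Be} and Brady--Watt \cite{BW}, rather than that of the cluster braid group.

\paragraph{\textbf{Sources of the method}}\

Section~\ref{sec:lifts} adapts arguments of Amiot \cite{Am} and Iyama--Yang \cite{IY}. It also uses the recovery of $\Gamma$ from the dg cluster category by truncation, cf.\ Hua--Keller \cite{HK}. Convexity of families of stability conditions with fixed imaginary part is studied in general by Li \cite{Li}; we prove the case we need. The functors $\tw_\E$ are analogous to the noncommutative twists of Donovan--Wemyss \cite{DW}. Theorem~D(3) is a categorical analogue of the wall-crossing formula of \cite{KS}, and its proof is modelled on the ideals attached to torsion classes of preprojective algebras, cf.\ \cite{BKT}.

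\paragraph{\textbf{What remains open}}\

We do not decide when $\pi_1\M\to G$ is injective, that is, when $\Stap$ is simply connected. In particular, this paper does not settle that question for closed punctured surfaces. Nor do we identify $\pi_1\M$ with the cluster braid group for general $Q$.

\section{Preliminaries}\label{sec:pre}

\subsection*{Convention}
\begin{itemize}
\item The ground field is algebraically closed, and modules are right modules.
\item $\|\cdot\|$ is the $\ell^1$-norm on $K_0\D=\ZZ^n$, so $\|M\|=\dim M$ for $M\in\A$.
\item $c$ and $C$ are positive constants that do not depend on the objects considered.
\item $\fib(f)=\on{Cone}(f)[-1]$.
\end{itemize}

\subsection{Ginzburg algebras}\

Write $\Gamma=\bigoplus P_i$, and let $S_1,\dots,S_n$ be the simple $J$-modules. We use the following facts from \cite{Am} and \cite[Appendix]{KY}.
\begin{itemize}
\item[(G1)] The category $\per\Gamma$ is Hom-finite and contains $\D$. For perfect $X$, every standard truncation $\tau_{\ge m}X$ lies in $\D$. The standard t-structure on $\D$ is bounded, with heart $\A$.
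\item[(G2)] $\Hom(M,X)^*\cong\Hom(X,M[3])$, functorially in $M\in\D$ and $X\in\per\Gamma$.
\item[(G3)] The functor $\pi$ restricts to an equivalence $\add\Gamma*\add\Gamma[1]\to\Cl$. The object $\pi\Gamma$ is cluster-tilting. In particular $\Hom(\pi\Gamma,\pi\Gamma[1])=0$.
\end{itemize}

\subsection{Stability conditions}\

A stability condition $\sigma=(Z,\PP)$ is always assumed to satisfy the support property: $\|Y\|\le C|Z(Y)|$ for semistable $Y$. By \cite{B}, the map $\sigma\mapsto Z$ is a local homeomorphism. Moreover, the extreme phases and the logarithm of the mass $m_\sigma(Y)$ are continuous in $\sigma$, uniformly in $Y$. Each $\PP(\phi)$ is abelian of finite length. The \emph{constituents} of an object are the stable factors of its Harder--Narasimhan (HN) factors.

\begin{lemma}\label{lem:HN}
Let $Z=u+\mathbf i\theta$ be a stability function on a heart $\h$.
\begin{enumerate}
\item If $0\to Y'\to Y\to Y''\to0$ is exact and $Y$ is semistable, then $u(Y')\ge-|u(Y)|$ and $u(Y'')\le|u(Y)|$.
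\item Suppose that, for all $Y\in\h$ and $R\in\RR$, the subobjects $Y'\subset Y$ with $u(Y')\le R$ have finitely many classes. Then HN filtrations exist.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y$ has phase at most $1/2$, then $u(Y')\ge0$, so $u(Y'')\le u(Y)$. Otherwise $u(Y'')\le0$, so $u(Y')\ge u(Y)$.

(2) By \cite[Prop.~2.4]{B}, it suffices to exclude two kinds of infinite chains: subobjects of $Y$ with strictly increasing phases, and quotients of $Y$ with strictly decreasing phases. All terms satisfy $0\le\theta\le\theta(Y)$. So in the first case $u$ is bounded above on the subobjects, and in the second case it is bounded above on the kernels. Either way only finitely many classes occur, which is absurd.
\end{proof}

\begin{lemma}\label{lem:near}
Let $Y\in\PP(\phi)$. For $\sigma'$ close enough to $\sigma$, all $\sigma'$-constituents of $Y$ lie in $\PP(\phi)$.
\end{lemma}

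\begin{proof}
Let $\sigma'$ be at distance less than $\varepsilon<1$ from $\sigma$. The $\sigma$-HN factors of such a constituent have mass at most $e^{2\varepsilon}m_\sigma(Y)$, and phase within $2\varepsilon$ of $\phi$. By the support property their classes lie in a fixed finite set. So their phases equal $\phi$ once $\varepsilon$ is small.
\end{proof}

\subsection{Lifts from the cluster category}\label{sec:lifts}\

Let $\h$ be the heart of a bounded t-structure on $\D$. As $\A$ has finitely many simples, the t-structures of $\h$ and $\A$ are within a bounded shift of each other. Hence every $X\in\per\Gamma$ has a \emph{truncation triangle}
\begin{equation}\label{eq:trunc}
  X'\to X\to N,\qquad N\in\D_\h^{\ge1},\quad \Hom(X',\D_\h^{\ge1})=0 .
\end{equation}
Indeed, one takes for $N$ the $\h$-truncation of $\tau_{\ge -m}X\in\D$, with $m\gg0$. Define
\[
 \Lift_\h=\{X\in\per\Gamma\mid \Hom(X,\D_\h^{\ge1})=0=\Hom(X,\D_\h^{\le-2})\}.
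\]
By (G2), the second condition is equivalent to $\Hom(\D_\h^{\le1},X)=0$.

\begin{proposition}\label{prop:lift}\
\begin{enumerate}
\item The functor $\pi\colon\Lift_\h\to\Cl$ is an equivalence.
\item The lift $\Gamma_\h\in\Lift_\h$ of $\pi\Gamma$ is isomorphic to $\Phi\Gamma$ for some $\Phi\in\on{Aut}^\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X,Y\in\Lift_\h$. Morphisms $\pi X\to\pi Y[j]$ are computed by roofs based on triangles $X_1\to X\to N$ with $N\in\D$. The map $X\to N$ factors through the $\h$-truncation of $N$ in $\D_\h^{\le0}$. So every roof is refined by one with $N\in\D_\h^{\le0}$. For such a roof, consider
\[
 \Hom(N,Y[j])\to\Hom(X,Y[j])\to\Hom(X_1,Y[j])\to\Hom(N[-1],Y[j]).
\]
The first term vanishes for $j\le1$ and the last for $j\le0$. Therefore
\begin{equation}\label{eq:ff}
 \Hom(X,Y[j])\to\Hom(\pi X,\pi Y[j])\ \text{ is bijective for $j\le0$ and injective for $j=1$.}
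\end{equation}
By (G3), any object of $\Cl$ has a lift $X$ in $(\add\Gamma*\add\Gamma[1])[-m]$. For $m\gg0$ we have $\Hom(\D_\h^{\le1},X)=0$. The term $X'$ of \eqref{eq:trunc} is an extension of $X$ and $N[-1]\in\D_\h^{\ge2}$, so it has the same property. Thus $X'\in\Lift_\h$.

(2) For $X,Y\in\Lift_\h$ and $j\ge2$ we have $\Hom(X,Y[j])=0$. Indeed, truncating $Y[j]$ with respect to $\h$ in very negative degree writes it as an extension of two objects. One lies in $\D_\h^{\le-2}$. The other has cohomology only in very negative degrees, so it receives no map from the perfect object $X$.

Together with \eqref{eq:ff} and (G3), this shows that $\pi$ identifies the dg algebra $\on{REnd}(\Gamma_\h)$ with $\tau_{\le0}\on{REnd}_\Cl(\pi\Gamma)$, computed in the dg quotient. The same holds for $\Gamma=\Gamma_\A$. So $\Gamma$ and $\on{REnd}(\Gamma_\h)$ are quasi-isomorphic, compatibly with their maps to $\on{REnd}_\Cl(\pi\Gamma)$. A dg functor on $\per\Gamma$ is determined by its restriction to $\Gamma$ \cite{To}. We obtain a fully faithful endofunctor $\Phi$ of $\per\Gamma$ with $\Phi\Gamma=\Gamma_\h$ and $\pi\Phi\cong\pi$.

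It remains to see that $\Phi$ is essentially surjective. Let $R=\on{RHom}(\Gamma_\h,-)$ be its right adjoint on all dg modules. Then $R\Phi\cong\on{id}$ and $R\D\subset\D$. Any perfect $X$ is joined to $\Phi X$ by a roof with cones in $\D$. Applying $R$, we see that $RX$ is perfect and $\pi RX\cong\pi X$.

The cone $Y$ of $\Phi RP_i\to P_i$ has $RY=0$. Hence $\pi Y=0$, that is, $Y\in\D$. Since $Y$ receives no maps from the image of $\Phi$, (G2) shows that $P_i\cong\Phi RP_i\oplus Y$. But $P_i$ is indecomposable and not in $\D$, so $Y=0$.
\end{proof}

\section{The fundamental domain}\label{sec:domain}

\subsection{Framings and windows}\

A \emph{framing} is an object $\Gamma'=\Phi\Gamma$ with $\Phi\in\on{Aut}^\pi$. Its heart is $\A'=\Phi\A$, and $\Hom(\Gamma',-)$ computes the zeroth cohomology with respect to $\A'$. Hence, for any $\sigma$,
\begin{equation}\label{eq:window}
\begin{aligned}
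 \Hom(\Gamma',\PP(\le a))=0&\iff\A'\subset\PP(>a),\\
 \Hom(\Gamma',\PP(>b))=0&\iff\A'\subset\PP(\le b),
\end{aligned}
\end{equation}
and likewise with strict and weak inequalities exchanged. We say that $\Gamma'$ has \emph{window} $I$ if $\A'\subset\PP(I)$.

Apply Proposition~\ref{prop:lift} to the hearts $\PP(a,a+1]$ and $\PP[a,a+1)$. It shows that there is exactly one framing with window $(a,a+2]$, and exactly one with window $[a,a+2)$. Write $X_{\le a}\in\PP(\le a)$ and $X_{<a}\in\PP(<a)$ for the truncations \eqref{eq:trunc} of a perfect object $X$. The proof of Proposition~\ref{prop:lift}(1) gives the following rule.

\begin{lemma}\label{lem:rule}
Let $\Gamma'$ be a framing with $\A'\subset\PP(<a+2)$. Then the framings with windows $(a,a+2]$ and $[a,a+2)$ are $\fib(\Gamma'\to\Gamma'_{\le a})$ and $\fib(\Gamma'\to\Gamma'_{<a})$, respectively.
\end{lemma}

Let $\Gamma_\sigma$ and $\Gamma_\sigma^\sharp$ be the framings with windows $(-1,1]$ and $[-1,1)$. Put
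\[
 \Xi=\{\sigma\in\Stab\D\mid\A\subset\PP(-1,1)\},\qquad \Xi^+=\{\sigma\in\Stab\D\mid\A\subset\PP(-1,1]\}.
\]
So $\sigma\in\Xi^+$ if and only if $\Gamma_\sigma=\Gamma$. The conditions need only be checked on $S_1,\dots,S_n$. In particular $\Xi$ is open.

For $\sigma\in\Xi^+$, the heart $\h=\PP(0,1]$ is the tilt $\langle\F[1],\T\rangle$ of $\A$ at the torsion pair
\[
 \T=\A\cap\PP(0,1],\qquad \F=\A\cap\PP(-1,0].
\]
A module lies in $\T$ if and only if all its nonzero quotients have central charge in $\{\on{Im}>0\}\cup\RR_{<0}$. Consequently $Z$ determines $\sigma\in\Xi^+$, and
\begin{equation}\label{eq:EZ}
 \A\cap\PP(1)=\E(Z),
\end{equation}
where the right-hand side is given by the formula \eqref{eq:exit}.

\subsection{The central charges}\

By compactness, $Z\in\U$ if and only if there are $c,C>0$ such that
\begin{equation}\label{eq:U}
 u(M)+C|\theta(M)|\ \ge\ c\,\|M\|\qquad\text{for all $M$ slope-semistable for $\theta$.}
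\end{equation}

\begin{proposition}\label{prop:U}
The central charge gives a homeomorphism $\Xi\to\U$ and a bijection $\Xi^+\to\U^+$. The set $\U$ is open and contractible.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $\sigma\in\Xi$, and choose $\eta>0$ with $\A\subset\PP[-1+\eta,1-\eta]$. Let $M$ be slope-semistable. If $\theta(M)>0$, then $M$ has no nonzero quotient in $\F$, so $M\in\PP(0,1-\eta]$. If $\theta(M)\le0$, then its submodule in $\T$ has $\theta=0$, so lies in $\PP(1)$ and vanishes. Thus $M\in\PP[-1+\eta,0]$. On each of these two sectors $|z|\le\on{Re}z+C|\on{Im}z|$. So the left side of \eqref{eq:U} is at least $m_\sigma(M)\ge c\|M\|$.

\emph{Sufficiency.} Assume \eqref{eq:U}. Let $\T$ consist of the modules whose slope-HN factors have positive slope, and $\F$ of those whose factors have slope at most zero. Then
\begin{equation}\label{eq:TF}
 u+C\theta\ge c\|\cdot\|\ \text{ on }\T,\qquad u-C\theta\ge c\|\cdot\|\ \text{ on }\F .
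\end{equation}
So $Z$ is a stability function on $\h=\langle\F[1],\T\rangle$.

Let $Y'\subset Y$ in $\h$. Then $H^{-1}Y'\subset H^{-1}Y$ and $\theta(H^0Y')\le\theta(Y)$. By \eqref{eq:TF},
\[
 c\,\|H^0Y'\|\le u(Y')+u(H^{-1}Y')+C\theta(Y).
\]
Hence Lemma~\ref{lem:HN}(2) applies, and HN filtrations exist.

Let $Y$ be semistable. Apply Lemma~\ref{lem:HN}(1) to $0\to H^{-1}(Y)[1]\to Y\to H^0Y\to0$. With \eqref{eq:TF}, it bounds both $c\|H^0Y\|$ and $c\|H^{-1}Y\|$ by $|u(Y)|+C\theta(Y)$. This is the support property.

Finally, $\theta>0$ on nonzero objects of $\T$. So $\PP(1)\subset\F[1]$, and $\PP(1)$ has no nonzero maps to modules. Thus $\sigma\in\Xi$.

The map $\Xi\to\U$ is now a bijective local homeomorphism, and $\U$ is open. For fixed $\theta$, condition \eqref{eq:U} is convex in $u$ and holds for $u=\dim$. Moving $u$ linearly to $\dim$ retracts $\U$ onto a copy of $\RR^n$.

Lowering all phases by a small amount moves a point of $\Xi^+$ into $\Xi$. Conversely, let $Z\in\U^+$. The arc $e^{-\mathbf i\varepsilon}Z$ lifts to $\Xi$. By uniqueness of path lifting, the lift consists of rotations of a single $\sigma$ with central charge $Z$. Letting $\varepsilon\to0$ gives $\sigma\in\Xi^+$.
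\end{proof}

\begin{theorem}\label{thm:domain}
The set $\Xi^+$ lies in $\Stap$ and meets every $G$-orbit exactly once. The action of $G$ is free.
\end{theorem}

\begin{proof}
The set $\Xi$ is connected and contains rotations of stability conditions with heart $\A$. So $\Xi^+\subset\Stap$. For $\sigma\in\Stap$, write $\Gamma_\sigma=\Phi\Gamma$. Then $\Phi^{-1}\sigma\in\Xi^+$, so $\Phi$ preserves $\Stap$ and the orbit of $\sigma$ meets $\Xi^+$.

Suppose $\sigma$ and $\Phi\sigma$ both lie in $\Xi^+$. By uniqueness of lifts, $\Phi P_i\cong P_i$ for all $i$, and so $\Phi S_i\cong S_i$. Thus $\Phi$ preserves $\Xi^+$ and commutes with the local homeomorphism $Z$. It fixes $\Xi^+$ pointwise, hence fixes the connected space $\Stap$ pointwise.
\end{proof}

\section{The stratification by exit categories}\label{sec:strata}

\subsection{The exit object}\

By Lemma~\ref{lem:rule}, each $\sigma\in\Stap$ gives a triangle
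\begin{equation}\label{eq:E}
 E_\sigma[-3]\to\Gamma_\sigma\to\Gamma_\sigma^\sharp\to E_\sigma[-2],\qquad E_\sigma[-2]=(\Gamma_\sigma^\sharp)_{\le-1}.
\end{equation}
Since $\Gamma_\sigma^\sharp$ has no maps to $\PP(<-1)$, we have $E_\sigma\in\PP(1)$. Let $\Lambda_\sigma$ be the real span of the classes of the stable factors of $E_\sigma$. These constructions are $G$-equivariant.

The next lemma is the key point. Although phases of stable objects may be dense, no module has its phases just below the top of the window.

\begin{lemma}\label{lem:gap}
Let $\sigma\in\Xi^+$, $E=E_\sigma$ and $\E=\A\cap\PP(1)$. For all small $\eta>0$ the following hold.
\begin{enumerate}
\item $\A\subset\PP[-1+\eta,1]$. For $M\in\PP(>1-\eta)$, the triangle \eqref{eq:E} induces an isomorphism
\[
 \Hom(M,E)\cong\Hom(M[-3],\Gamma)=\Hom(\Gamma,M)^* .
\]
\item $E\in\E$, and $\A\cap\PP(>1-\eta)=\E$.
\item $\E$ consists of the subobjects in $\PP(1)$ of the powers of $E$. In particular $\Lambda_\sigma=\Lambda_\E$.
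\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hearts of $\Gamma$ and $\Gamma_\sigma^\sharp$ have finitely many simples. So for small $\eta$ they lie in $\PP[-1+\eta,1]$ and $\PP[-1,1-\eta]$, respectively. By \eqref{eq:window}, $\Gamma_\sigma^\sharp$ has no maps to $M$ or $M[1]$. Now apply $\Hom(M[-3],-)$ to \eqref{eq:E} and use (G2).

(2) The object $H^{-1}(E)[1]$ is a subobject of $E$ in $\PP(0,1]$. So it has $\theta=0$ and lies in $\PP(1)$. It receives no map from $\Gamma$, so by (1) it has no map to $E$. Hence it vanishes, and $E\in\A$.

Let $M\in\A\cap\PP(>1-\eta)$. Choose $f\colon M\to E^r$ with $\Hom(f,E)$ surjective. By (1), $\Hom(\Gamma,f)$ is injective, that is, $f$ is an injective map of modules. Its cokernel is a quotient of $E^r\in\T$, so has $\theta\ge0$. Thus $\theta(M)\le0$, and $M\in\PP(1)$.

(3) If $Y'\subset Y$ in $\PP(1)$, then $H^{-1}Y'\subset H^{-1}Y$. So $\E$ is closed under subobjects in $\PP(1)$. For $M\in\E$, the kernel in $\PP(1)$ of the map $f$ above is therefore a module. It maps to $M$ by zero, because $f$ is injective on modules. So the kernel vanishes.
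\end{proof}

\subsection{The local structure}\

\begin{proposition}\label{prop:local}
Every $\sigma\in\Xi^+$ has a neighbourhood on which the following hold, for $\sigma'=(u'+\mathbf i\theta',\PP')$.
\begin{enumerate}
\item The framing $\Gamma_{\sigma'}$ takes only finitely many values.
\item $E_{\sigma'}$ is the $\sigma'$-HN factor of $E_\sigma$ of phase $1$, or zero if there is none.
\item $\Lambda_{\sigma'}\subset\Lambda_\sigma\cap\ker\theta'$.
\item If $\theta'$ vanishes on $\Lambda_\sigma$, then $\sigma'\in\Xi^+$, and it has the same exit category as $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=E_\sigma[-2]$, and take all truncations with respect to $\sigma'$. For $\sigma'$ near $\sigma$, the heart of $\Gamma_\sigma^\sharp$ lies in $\PP'(<1)$, and $\A\subset\PP'(>-1)$. By the latter and \eqref{eq:E}, $\Gamma_\sigma^\sharp$ and $N$ have the same truncations at $-1$. Lemma~\ref{lem:rule} gives
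\[
 \Gamma_{\sigma'}=\fib(\Gamma_\sigma^\sharp\to N_{\le-1}),\qquad \Gamma_{\sigma'}^\sharp=\fib(\Gamma_\sigma^\sharp\to N_{<-1}).
\]
The octahedral axiom now yields (2).

By Lemma~\ref{lem:near}, the $\sigma'$-constituents of $N$ lie in $\PP(-1)$. So their Jordan--H\"older factors there are among those of $N$, and their classes lie in $\Lambda_\sigma$. With (2), this gives (3).

It also shows that $N'=\fib(N\to N_{\le-1})$ is a subobject of $N$ in $\PP(-1)$. In the heart $\PP'(-\frac32,-\frac12]$, which contains $\PP(-1)$, it is the smallest subobject of $N$ minimizing $\theta'$. Hence it is the only subobject of $N$ in $\PP(-1)$ with its class. Such subobjects have finitely many classes, which proves (1).

Suppose $\theta'$ vanishes on $\Lambda_\sigma$. Then all $\sigma'$-constituents of $N$ have phase $-1$. So $\Gamma_{\sigma'}=\Gamma$ and $E_{\sigma'}=E_\sigma$. Apply Lemma~\ref{lem:near} to each of the finitely many $\sigma$-stable factors of $E_\sigma$. It shows that they stay stable, and their phase is still $1$. By Lemma~\ref{lem:gap}(3), both exit categories consist of the modules in the extension closure of these factors. This proves (4).
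\end{proof}

\begin{corollary}\label{cor:proper}
The action of $G$ is proper. So $\M$ is a complex manifold, and $\Stap\to\M$ is a Galois covering with group $G$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:domain} and Proposition~\ref{prop:local}(1), the translates of $\Xi^+$ form a locally finite partition of $\Stap$, permuted freely by $G$.
\end{proof}

\subsection{The strata}\

Let $\Xi_\E\subset\Xi^+$ be the set of stability conditions with exit category $\E$. By Proposition~\ref{prop:local}(4), $Z$ identifies it with an open subset of $\{u+\mathbf i\theta\mid\theta\in\Lambda_\E^\perp\}$.

A functional $\theta$ lies in $\Sigma_\E$ if and only if it vanishes on $\E$ and is positive on every quotient of an object of $\E$ that is not in $\E$. So $\Sigma_\E$ is convex. For $\theta\in\Sigma_\E$, there is a torsion class
\[
 \T(\theta,\E)=\{M\in\A\mid\text{every quotient $M'$ of $M$ has $\theta(M')>0$ or lies in }\E\}.
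\]
If $\sigma\in\Xi_\E$, then $\T=\T(\theta,\E)$. Hence the heart $\PP(0,1]$ depends only on $\theta$ and $\E$.

\begin{proposition}\label{prop:convex}
The map $\on{Im}Z\colon\Xi_\E\to\Theta_\E$ has convex fibres and is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\sigma_0,\sigma_1\in\Xi_\E$ have the same $\theta$, and hence the same heart $\h$. Choose $\eta<1/4$ as in Lemma~\ref{lem:gap} for both of them.

No nonzero $Y$ lies in both $\PP_0(1-\eta,1]$ and $\PP_1(0,\eta)$. Indeed, its subobject $H^{-1}(Y)[1]$ would lie in $\PP_1(0,\eta)\cap\A[1]=0$. So $Y$ would be a module. Lemma~\ref{lem:gap}(2) would give $\theta(Y)=0$, contradicting $Y\in\PP_1(0,\eta)$. The same holds with the indices exchanged. In $\h$, the class $\PP_0(1-\eta,1]$ is closed under quotients and $\PP_0(0,\eta)$ under subobjects. Therefore
\begin{equation}\label{eq:close}
 \PP_0(1-\eta,1]\subset\PP_1[\eta,1],\qquad \PP_0(0,\eta)\subset\PP_1(0,1-\eta].
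\end{equation}

Fix $0<s<1$ and put $u_s=(1-s)u_0+su_1$. Then $Z_s=u_s+\mathbf i\theta$ is a stability function on $\h$. For $Y'\subset Y$, the HN polygon gives $u_j(Y')\ge-m_{\sigma_j}(Y)$ for $j=0,1$. So an upper bound on $u_s(Y')$ gives one on $u_0(Y')$. The polygon also gives
\[
 m_{\sigma_0}(Y')\le\theta(Y)+u_0(Y')+2m_{\sigma_0}(Y).
\]
By the support property of $\sigma_0$, the class of $Y'$ is then bounded. So $Z_s$ has HN filtrations by Lemma~\ref{lem:HN}(2).

Let $Y$ be $Z_s$-semistable. Split its $\sigma_0$-HN filtration into three parts: a subobject $Y'$ with phases above $1-\eta$, a quotient $Y''$ with phases below $\eta$, and the middle part. The middle part has norm at most $C\theta(Y)$. By \eqref{eq:close} and the support property of $\sigma_0$,
\[
 u_s(Y')\le-(1-s)c\|Y'\|+C\theta(Y),\qquad u_s(Y'')\ge(1-s)c\|Y''\|-C\theta(Y).
\]
Lemma~\ref{lem:HN}(1) now bounds $\|Y'\|$ and $\|Y''\|$ by a constant multiple of $|Z_s(Y)|$. So $(Z_s,\h)$ has the support property. It has the same heart and the same $\theta$ as $\sigma_0$, so it lies in $\Xi_\E$.

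Thus $\Xi_\E$ is an open subset of $\RR^n\times\Lambda_\E^\perp$ with convex fibres over $\Theta_\E$. A partition of unity gives a section, and $\Xi_\E$ retracts onto it linearly along the fibres.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\E$ is left finite, then $\Theta_\E=\Sigma_\E$.
\end{proposition}

\begin{proof}
Let $(\T_1,\F_1)$ be the torsion pair generated by $\E$. It is functorially finite. So the tilt $\h_1=\langle\F_1[1],\T_1\rangle$ is a length category with $n$ simples, whose classes form a basis of $K_0\D$ \cite{BY}.

Let $\theta\in\Sigma_\E$, and note that $\T_1\subset\T(\theta,\E)$. Choose $u$ negative on the simples of $\h_1$. Then $Z=u+\mathbf i\theta$ defines a stability condition with $\PP(\frac12,\frac32)=\h_1$. In particular $\F_1\subset\PP(-\frac12,\frac12)$.

The class $\T_1$ is closed under subobjects in $\h_1$, and $\theta\ge0$ on it. So the first HN factor of any object of $\T_1$ has phase at most $1$. Thus $\T_1\subset\PP(\frac12,1]$, and the stability condition lies in $\Xi^+$. Its exit category is $\{M\in\T_1\mid\theta(M)=0\}=\E$.
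\end{proof}

\begin{remark}
In general $\Theta_\E$ can be smaller than $\Sigma_\E$. For instance, suppose that $X$ and $X'$ are non-isomorphic simple objects of $\W_\theta$ with the same dimension vector. Then \eqref{eq:exit} shows that an exit category over $\theta$ contains both or neither.
\end{remark}

\subsection{The homotopy type}\

Let $\M_k\subset\M$ be the image of $\{\sigma\in\Stap\mid\dim\Lambda_\sigma\le k\}$.

\begin{theorem}\label{thm:main}
The sets $\M_k$ are open, and $\M_0\cong\U$ is contractible. The complement $\M_k\setminus\M_{k-1}$ is a closed submanifold of $\M_k$ of real codimension $k$, with trivial normal bundle. It is the disjoint union of the $\Xi_\E$ with $\on{rk}\E=k$.

Up to homotopy, $\M_k$ is obtained from $\M_{k-1}$ by attaching these $\Theta_\E\times D^k$ along $\Theta_\E\times S^{k-1}$. For left finite $\E$, the piece is a $k$-cell. Both $\M$ and $\Stap$ are homotopy equivalent to CW complexes of dimension at most $n$.
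\end{theorem}

\begin{proof}
Proposition~\ref{prop:local} shows that $\dim\Lambda_{\sigma'}\le\dim\Lambda_\sigma$ near $\sigma\in\Xi_\E$. Equality holds exactly where $\theta'|_{\Lambda_\E}=0$, and these points lie in $\Xi_\E$. By Theorem~\ref{thm:domain}, this proves the assertions about openness and submanifolds. The differential of $\theta'|_{\Lambda_\E}$ trivializes the normal bundle. The rank zero stratum is $\Xi\cong\U$.

By the tubular neighbourhood theorem, $\M_k$ is obtained from $\M_{k-1}$ by attaching the $\Xi_\E\times D^k$. Propositions~\ref{prop:convex} and \ref{prop:finite} identify these pieces. Finally, $\Theta_\E$ is open in $\RR^{n-k}$, so has the homotopy type of a complex of dimension at most $n-k$. This gives the dimension bound for $\M$, and hence for its cover.
\end{proof}

\section{The dual braid group}\label{sec:braid}

\subsection{Twists}\

\begin{definition}
For $\sigma\in\Stap$, let $\tw_\sigma\in G$ be induced by any $\Phi\in\on{Aut}^\pi$ with $\Phi\Gamma_\sigma\cong\Gamma_\sigma^\sharp$. We call it the \emph{twist along} $E_\sigma$.
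\end{definition}

A small rotation of $\sigma$ has framing $\Gamma^\sharp_\sigma$. So $\Phi$ preserves $\Stap$, and $\tw_\sigma$ is well defined by Theorem~\ref{thm:domain}.

For $\sigma\in\Xi_\E$, Lemma~\ref{lem:gap} says that $E_\sigma[-3]\to\Gamma$ is the universal morphism to $\Gamma$ from an object of $\E[-3]$. So $\tw_\sigma$ depends only on $\E$, and we write it as $\tw_\E$. Every $\tw_\sigma$ is conjugate to some $\tw_\E$.

\begin{lemma}\label{lem:sph}
If $E_\sigma$ is a nonzero sum of copies of a spherical object $X$, then $\tw_\sigma$ is the spherical twist $\tw_X$.
\end{lemma}

\begin{proof}
We may assume $\sigma\in\Xi^+$, so that $X\in\A$. Then $\Hom^\bullet(X,\Gamma)$ is concentrated in degree $3$. By Lemma~\ref{lem:gap}(1), the map $E_\sigma[-3]\to\Gamma$ is the evaluation $\Hom^\bullet(X,\Gamma)\otimes X\to\Gamma$. Hence $\Gamma_\sigma^\sharp\cong\tw_X\Gamma$. Moreover $\tw_X\in\on{Aut}^\pi$, since the natural transformation $\on{id}\to\tw_X$ has cones in $\D$.
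\end{proof}

If $Q$ has no loop at $i$, then $\add S_i$ is a functorially finite torsion class of $\W_0=\A$. By Proposition~\ref{prop:finite} it is an exit category. So for a quiver without loops, $G$ contains the spherical twist group.

\subsection{The presentation}\

Let $\E$ have rank one, and let $\omega$ be a component of $\Theta_\E$. The corresponding part of $\Xi_\E$ is a connected hypersurface in $\M$. Raising the phases crosses it transversally, from $\Xi$ into $\tw_\E\Xi$. Joining the two ends inside the contractible set $\M_0$ defines an element $t_\omega\in\pi_1\M$.

Now let $\E$ have rank two, and let $\sigma\in\Xi_\E$ have central charge $Z=u+\mathbf i\theta$. Choose $w\in\RR^n$ whose restriction to $\Lambda_\E$ is independent of that of $u$. Consider the small disc around $\sigma$ given by
\[
 e^{\mathbf i\pi b}(Z+\mathbf i\,a\,w),\qquad |a|\le\varepsilon,\quad |b|\le\varepsilon',\qquad \varepsilon\ll\varepsilon'\ll1 .
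\]
It is transverse to $\Xi_\E$. By Proposition~\ref{prop:local}, only its centre has rank two. The side $b=-\varepsilon'$ lies in $\Xi$, and the side $b=\varepsilon'$ lies in $\tw_\E\Xi$.

Along each side $a=\pm\varepsilon$, the phases rise. By Proposition~\ref{prop:local}(2), this side crosses one rank one stratum for each HN factor of $E_\sigma$ with respect to $Z\pm\mathbf i\varepsilon w$. So the two sides spell positive words, and we obtain a relation
\begin{equation}\label{eq:rel}
 t_{\omega_1}\cdots t_{\omega_r}=t_{\omega'_1}\cdots t_{\omega'_s}.
\end{equation}

\begin{theorem}\label{thm:pi1}
The group $\pi_1\M$ is presented by the generators $t_\omega$ and the relations \eqref{eq:rel}, with one relation for each component of each $\Theta_\E$ of rank two. There is an exact sequence
\[
 1\to\pi_1\Stap\to\pi_1\M\to G\to1 ,
\]
in which $t_\omega\mapsto\tw_\E$ for $\omega\subset\Theta_\E$. In particular, the twists $\tw_\E$ of rank one generate $G$.
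\end{theorem}

\begin{proof}
Apply van Kampen's theorem to Theorem~\ref{thm:main}. Since $\M_0$ is contractible and each $\omega$ is connected, $\pi_1\M_1$ is free on the $t_\omega$.

For connected $\omega$, the map $\pi_1(\omega\times S^1)\to\pi_1(\omega\times D^2)$ is surjective, with kernel generated by the meridian. So each component of rank two imposes one relation, its meridian, and this is \eqref{eq:rel}. Pieces of higher rank do not change $\pi_1$. The exact sequence comes from Corollary~\ref{cor:proper}.
\end{proof}

\subsection{A finite wall-crossing formula}\

Let $\sigma$ have heart $\PP(0,1]=\A$. Let $0=J^0\subset J^1\subset\dots\subset J^r=J$ be the HN filtration of the module $J$, with phases $\phi_1>\dots>\phi_r$. Let $\sigma_j$ be the rotation of $\sigma$ that moves the phase $\phi_j$ to $-1$.

\begin{theorem}\label{thm:WC}
We have $E_{\sigma_j}=(J^j/J^{j-1})[2]$. The product $\tw_{\sigma_r}\cdots\tw_{\sigma_1}$ sends the framing $\tau_{\le-1}\Gamma$ to $\Gamma$. In particular, it is an element of $G$ independent of $\sigma$.
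\end{theorem}

\begin{proof}
Put $I_j=\fib(\Gamma\to J/J^{j-1})$. Then $I_1=\tau_{\le-1}\Gamma$ and $I_{r+1}=\Gamma$. Since $\tau_{\le-1}\Gamma$ has no maps to $\PP(\le1)$, we have $\Gamma_{\le\phi_j}=J/J^{j-1}$ and $\Gamma_{<\phi_j}=J/J^j$. Lemma~\ref{lem:rule} gives $\Gamma_{\sigma_j}=I_j$ and $\Gamma^\sharp_{\sigma_j}=I_{j+1}$. So the cone of $I_j\to I_{j+1}$ is $J^j/J^{j-1}$, and $\tw_{\sigma_j}I_j=I_{j+1}$. An element of $G$ is determined by its effect on one such framing.
\end{proof}

The product is finite even when there are infinitely many stable objects, or when $Q$ has no maximal green sequence.

\begin{example}[Closed surfaces]
Suppose $J$ is symmetric. By Ladkani \cite{La}, this holds for the standard potentials of closed punctured surfaces, with a condition on the coefficients for the four-punctured sphere. The object $\pi P_i[2]$ corresponds to the injective envelope of $S_i$, so $\pi P_i[2]\cong\pi P_i$.

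For $\sigma$ with heart $\A$, both $\Gamma[2]$ and $\tau_{\le-1}\Gamma$ lift $\pi\Gamma$ and lie in $\Lift_{\A[1]}$. So they are isomorphic. The argument of Theorem~\ref{thm:domain} then shows that the product in Theorem~\ref{thm:WC} acts on $\Stap$ as the shift $[-2]$. Thus a product of twists gives a central element of $G$ of infinite order.
\end{example}

\section{Application to acyclic and $\tau$-tilting finite quivers}\label{sec:app}

\begin{lemma}\label{lem:wide}
Every exit category $\E$ generates the same torsion class of $\A$ as some wide subcategory $\W\subset\E$ with a projective generator.
\end{lemma}

\begin{proof}
Choose $\sigma\in\Xi_\E$. Let $\W$ be the extension closure of those simple objects of $\PP(1)$ that lie in $\E$. These are pairwise orthogonal bricks, so $\W$ is wide in $\A$. It is also a Serre subcategory of $\PP(1)$.

By Lemma~\ref{lem:gap}(1), the largest subobject of $E_\sigma$ in $\W$ represents the exact faithful functor $\Hom(\Gamma,-)^*$ on $\W$. So $\W$ has an injective cogenerator. It is therefore the module category of a finite-dimensional algebra, and has a projective generator.

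Let $0\ne M\in\E$, and let $X\subset M$ be a simple subobject in $\PP(1)$. Then $X\in\W$ by Lemma~\ref{lem:gap}(3). The cokernel of the module map $X\to M$ is $H^0(M/X)$, which is a quotient of $M/X$ in $\PP(1)$. So it lies in $\E$ and has smaller length than $M$ in $\PP(1)$. By induction, $M$ lies in the torsion class generated by $\W$.
\end{proof}

\begin{corollary}\label{cor:cells}
Suppose that $Q$ is acyclic or that $J$ is $\tau$-tilting finite. Then the exit categories are exactly the left finite $\E$. The space $\M$ is homotopy equivalent to a CW complex with one cell of dimension $\on{rk}\E$ for each of them.
\end{corollary}

\begin{proof}
If $J$ is $\tau$-tilting finite, all torsion classes are functorially finite \cite{DIJ}. If $Q$ is acyclic, the projective generator $P$ in Lemma~\ref{lem:wide} is a rigid module over a hereditary algebra. So the torsion class it generates is $\on{Fac}P$, which is functorially finite \cite{AIR}. In both cases every exit category is left finite. Now apply Proposition~\ref{prop:finite} and Theorem~\ref{thm:main}.
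\end{proof}

A subcategory is \emph{ICE-closed} if it is closed under images, cokernels and extensions. By Enomoto--Sakai \cite{ES}, these are exactly the torsion classes of wide subcategories.

\begin{corollary}\label{cor:finite}
Let $J$ be $\tau$-tilting finite. Then $G$ has a finite classifying space with one $k$-cell for each ICE-closed subcategory of $\on{mod}J$ of rank $k$. The presentation in Theorem~\ref{thm:pi1} is a finite presentation of $G$.
\end{corollary}

\begin{proof}
Every wide subcategory is of the form $\W_\theta$ \cite{Y}. So the cells in Corollary~\ref{cor:cells} are indexed by the ICE-closed subcategories. Each is the intersection of a wide subcategory with a torsion class, so there are finitely many \cite{DIJ}.

The two-term silting objects relative to any silting object of $\per\Gamma$ correspond bijectively to the cluster-tilting objects of $\Cl$ \cite{IY}. These are finite in number \cite{AIR}. Hence $\per\Gamma$ is silting-discrete by the criterion of \cite{AM}. By \cite{AMY}, silting-discreteness implies that $\Stab\D$ is contractible. So $\M$ is a $K(G,1)$.
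\end{proof}

\begin{example}
For the quiver $A_2$, there are six ICE-closed subcategories. They are $0$, the additive closures of the three indecomposables, the whole category, and the torsion class generated by the projective-injective module. So the complex has one vertex, three edges and two $2$-cells. This matches the dual presentation $\langle a,b,c\mid ab=bc=ca\rangle$ of the braid group on three strands.
\end{example}

\end{document}
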